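\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Leb}{\mathcal{L}^1}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Lipb}{\mathrm{Lip}_{\mathrm b}}
\newcommand{\lipa}{\mathrm{lip}_{\mathrm a}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\Cpl}{\mathrm{Cpl}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
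\newcommand{\one}{\mathbf{1}}
\newcommand{\DE}{|\D\mu|_{\mathrm E}}
\newcommand{\cdA}{\textup{(A)}}
\newcommand{\cdB}{\textup{(B)}}
\newcommand{\cdAg}{\textup{(A$_g$)}}
\newcommand{\cdAl}{\textup{(A$_\ell$)}}
\newcommand{\cdBl}{\textup{(B$_\ell$)}}
\newcommand{\cdC}{\textup{(C$_{\cD}$)}}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1} (#2)\textbf{.}}
\setlist[enumerate]{label=(\arabic*),font=\normalfont,itemsep=0.2em}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Continuity equation beyond geodesic spaces]{Continuity equation and BV-Wasserstein curves beyond geodesic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

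\begin{document}

\begin{abstract}
Abedi, Li and Schultz proved that, over a geodesic space, a curve of probability measures has bounded variation (BV) in the $1$-Wasserstein distance if and only if it solves a continuity equation driven by a measure-valued derivation of finite mass. We remove the geodesic assumption. On every complete separable metric space, we characterize the solutions by weighted length distances and by path measures, and we identify the infimal mass of a derivation. The characterization by the ordinary $1$-Wasserstein distance holds exactly on quasiconvex spaces. The accompanying variation formula holds exactly on length spaces, and with a minimum exactly on geodesic spaces. On locally compact spaces it suffices to pass to the intrinsic distance, and among rectifiably connected spaces we determine precisely when this is so. On a suitable closed subset of Hilbert space, no distance between probability measures has the solutions as its BV-curves. The proofs rest on a superposition principle for measure-valued derivations.
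\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{Characterization of BV-Wasserstein curves: existing results}
Throughout, $(X,d)$ is a complete separable metric space with at least two points, and $I\coloneqq(0,T)$. A curve in the set $\Prob(X)$ of Borel probability measures can be studied through its regularity in a Wasserstein distance, through a measure on paths, or through a continuity equation (CE). For $p$-absolutely continuous curves with $p>1$, these descriptions agree. This is due to Ambrosio--Gigli--Savar\'e \cite{AGS} on $\R^n$, and to Lisini \cite{Lis} and Stepanov--Trevisan \cite{ST} on metric spaces. No connectedness of $X$ is needed there.

For $p=1$, mass can jump. Abedi--Li--Schultz \cite{ALS24} obtained the description by paths using the space $D(I;X)$ of c\`adl\`ag curves. Almi--Rossi--Savar\'e \cite{ARS} obtained the Eulerian description on $\R^n$ using singular fluxes. The following metric version of their equation was introduced in \cite{ALS26}. Here $\lipa(f)$ is the asymptotic Lipschitz constant, and to a Borel family $(\mu_t)_{t\in I}\subset\Prob(X)$ we associate the measure $\mu\coloneqq\mu_t(\mathrm dx)\dd t$ on $I\times X$.

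\begin{definition}[CE via measure-valued derivations, \cite{ALS26}]
A \emph{derivation} is a linear map $\cD$ from $\Lipb(X)$ to the finite signed measures on $I\times X$ such that $\cD(fh)=f\cD h+h\cD f$. It has \emph{finite mass} if some finite measure $\lambda$ satisfies $|\cD f|\le\lipa(f)\lambda$ for all $f$. The least such $\lambda$ is the \emph{mass measure} $|\cD|$. The pair $(\mu,\cD)$ solves the continuity equation if
\begin{equation}\label{CE}\tag{$\mathrm{CE}_{\cD}$}
\int\xi'(t)f(x)\dd\mu+\int\xi(t)\dd\cD f=0\qquad\forall\,\xi\in C^1_c(I),\ f\in\Lipb(X).
\end{equation}
\end{definition}

Call $\pi\in\Prob(D(I;X))$ a \emph{lift} of $(\mu_t)$ if $\gamma_t$ has law $\mu_t$ under $\pi$ for a.e.\ $t$. The main theorem of \cite{ALS26}, Theorem~1.4 there, compares the following conditions (see Section~\ref{sec:BV} for the notions of variation):
\begin{itemize}
\item[\cdA] $(\mu_t)$ is $W_1$-BV;
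\item[\cdB] there is a lift $\pi$ with $\int\Var_d(\gamma;I)\dd\pi<\infty$;
\item[\cdC] there is a finite-mass derivation $\cD$ such that $(\mu,\cD)$ solves \eqref{CE}.
\end{itemize}
It states that \cdA{} and \cdB{} are always equivalent. If $X$ is \emph{geodesic}, they are also equivalent to \cdC, and the variation measure of the curve is
\begin{equation}\label{eq:ALS}
|\D\mu|=\min_{\cD\text{ as in \cdC}}\pr^I_\#|\cD|,
\end{equation}
where $\pr^I$ is the projection onto time.

\subsubsection*{Characterization on arbitrary spaces: main results}
Our aim is to describe \cdC{} with no assumption on $X$. A \emph{coercive weight} is a function $g\colon X\to[1,\infty]$ such that $\{g\le R\}$ is compact for every $R<\infty$. For such $g$, and for $g\equiv1$, we set
\[
\ell_g(x,y)\coloneqq\inf\Big\{\int_0^1g(c_r)|\dot c_r|\dd r:\ c\colon[0,1]\to X\text{ Lipschitz},\ c_0=x,\ c_1=y\Big\}\in[0,\infty],
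\]
with $\infty\cdot0=0$. Thus $\ell\coloneqq\ell_1$ is the intrinsic distance, and $d\le\ell\le\ell_g$. We write $W_\rho$ for the $1$-Wasserstein distance built on an extended distance $\rho$, and $|\D\mu|_\rho$ for the corresponding variation measure. The symbols $W_1$ and $|\D\mu|$ refer to $\rho=d$.

\begin{theorem}[Characterization of solutions]\label{thm:main}
Let $(X,d)$ be a complete separable metric space and $(\mu_t)_{t\in I}\subset\Prob(X)$ a Borel family. The following are equivalent:
\begin{itemize}
\item[\cdAg] $(\mu_t)$ is $W_{\ell_g}$-BV for some coercive weight $g$;
\item[\cdBl] there is a lift $\pi$ with $\int\Var_\ell(\gamma;I)\dd\pi<\infty$;
\item[\cdC] there is a finite-mass derivation $\cD$ such that $(\mu,\cD)$ solves \eqref{CE}.
\end{itemize}
In this case there is a finite measure $\DE$ on $I$, the \emph{Eulerian variation}, such that for every Borel set $B\subset I$
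\begin{equation}\label{eq:main}
\DE(B)=\inf_{g}|\D\mu|_{\ell_g}(B)=\inf_\pi\int|\D\gamma|_\ell(B)\dd\pi=\inf_{\cD}|\cD|(B\times X),
\end{equation}
where $g$, $\pi$ and $\cD$ range over the objects in the three conditions. Moreover, for every $\eps>0$ one can choose $\cD$ with $\pr^I_\#|\cD|\le(1+\eps)\DE$.
\end{theorem}

One would like to drop the weight, that is, to replace \cdAg{} by
\begin{itemize}
\item[\cdAl] $(\mu_t)$ is $W_\ell$-BV.
\end{itemize}
This turns out to be impossible in general. The obstruction is a lack of lower semicontinuity of $\ell$. Let $\kappa(X)$ be the least $\kappa\in[1,\infty)$ such that
\begin{equation}\label{eq:kappa}
\int\ell\dd\sigma\le\kappa\liminf_{n\to\infty}\int\ell\dd\sigma_n
\end{equation}
whenever $\sigma_n\to\sigma$ narrowly in $\Prob(X\times X)$ and all $\sigma_n$ have \emph{the same pair of marginals}. If there is no such constant, set $\kappa(X)\coloneqq\infty$. We call $X$ \emph{rectifiably connected} if $\ell$ is finite. We say that $X$ \emph{has shortest curves} if the infimum defining $\ell(x,y)$ is attained whenever it is finite.

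\begin{theorem}[Characterization by the intrinsic distance]\label{thm:intrinsic}
Let $(X,d)$ be a complete separable metric space.
\begin{enumerate}
\item\label{it:i1} \cdC{} implies \cdAl. If $\kappa(X)<\infty$, the two are equivalent and
\begin{equation}\label{eq:twosided}
|\D\mu|_\ell\le\DE\le\kappa(X)\,|\D\mu|_\ell .
\end{equation}
\item\label{it:i2} We have $\kappa(X)=1$ if $\ell$ is lower semicontinuous or $(X,\ell)$ is separable. If $\kappa(X)=1$ and $X$ has shortest curves, then $|\D\mu|_\ell=\min_\cD\pr^I_\#|\cD|$. Both hypotheses hold when $X$ is locally compact, and when $X$ is geodesic.
\item\label{it:i3} If $X$ is rectifiably connected, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\kappa(X)<\infty$;
\item \cdAl{} and \cdC{} are equivalent for all Borel families;
\item for some extended distance $\cW$ on $\Prob(X)$, the Borel families satisfying \cdC{} are exactly the $\cW$-BV ones.
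\end{enumerate}
In this case the constant $\kappa(X)$ in \eqref{eq:twosided} is optimal.
\item\label{it:i4} There is a closed, $\sigma$-compact, rectifiably connected subset $X$ of a separable Hilbert space with $\kappa(X)=\infty$.
\end{enumerate}
\end{theorem}

By \ref{it:i3} and \ref{it:i4}, the family of distances in \cdAg{} cannot be replaced by any single distance. We can also say exactly where each part of the theorem of \cite{ALS26} remains true as stated. Put $\qc(X)\coloneqq\sup_{x\ne y}\ell(x,y)/d(x,y)$. Recall that $X$ is \emph{quasiconvex} if $\qc(X)<\infty$, and a \emph{length space} if $\qc(X)=1$.

\begin{theorem}[Characterization by the distance $W_1$]\label{thm:W1}
Let $(X,d)$ be a complete separable metric space.
\begin{enumerate}
\item\label{it:w1} \cdA{} and \cdC{} are equivalent for all Borel families if and only if $X$ is quasiconvex. In this case $|\D\mu|\le\DE=|\D\mu|_\ell\le\qc(X)|\D\mu|$, and the constant is optimal.
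\item\label{it:w2} Every $W_1$-BV family satisfies \cdC{} with $\DE=|\D\mu|$ if and only if $X$ is a length space.
\item\label{it:w3} Every $W_1$-BV family satisfies \cdC{} and \eqref{eq:ALS} if and only if $X$ is geodesic.
\end{enumerate}
\end{theorem}

The ``if'' part of \ref{it:w3} is the result of \cite{ALS26}. One question is left open: we do not know whether (ii) implies (i) in Theorem~\ref{thm:intrinsic}\,\ref{it:i3} when $X$ is not rectifiably connected. The other implications there hold on every space. The proofs are arranged as follows.
\begin{itemize}
\item[\textbf{-}] \cdC$\Rightarrow$\cdAg, \cdBl{} (Section~\ref{sec:sup}). We decompose a solution into curves in space-time. The weight comes from the tightness of $|\cD|$.
\item[\textbf{-}] \cdAg, \cdBl$\Rightarrow$\cdC{} (Section~\ref{sec:char}). We build a measure on paths indexed by countably many times, and then bridge all jumps by almost shortest curves.
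\item[\textbf{-}] Necessity of the geometric conditions (Section~\ref{sec:sharp}). We test with curves that move one particle at a time. Their Eulerian variation sees the cost of a prescribed coupling, whereas their $W_\ell$-variation may exploit nearby couplings.
\end{itemize}

\subsubsection*{Further results and related work}
The first step gives a superposition principle on arbitrary complete separable spaces (Theorem~\ref{thm:sup}). In particular, the minimal solutions defined in \cite{ALS26} are superpositions of curves, with no loss of mass. On $\R^n$ such a principle is due to \cite{ARS}, from which we take the use of curves with a nondecreasing time component. The case $|\cD|\ll\mu$ is covered by \cite{ST}. We follow the method of \cite{ST}: pass to a space-time current, use the Euclidean product distance, and apply the Paolini--Stepanov extension \cite{PS} of Smirnov's theorem \cite{Smi}. The additional point here is that the current may have cycles, which must be shown to lie in the singular part of $\cD$.

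The relation between mass-minimizing currents and optimal transport is discussed in \cite[Appendix~A]{PS}. Theorem~\ref{thm:W1}\,\ref{it:w1} has a static counterpart due to Bate--Caputo--Tak\'a\v{c}--Valentine--Wald \cite{BCTVW}: the boundary operator identifies metric $1$-currents modulo cycles with the Arens--Eells space exactly on quasiconvex spaces, with optimal constant $\qc(X)$; see also \cite{AB}. Relaxation of Borel costs at fixed marginals, as in \eqref{eq:kappa}, is related to the rectified costs of Beiglb\"ock--Pratelli \cite{BP}.

\subsubsection*{Illustrative examples}

\begin{example}[A circle and a cusp]
For the unit circle with the chordal distance, \cdA{} and \cdC{} are equivalent and $\DE\le\frac\pi2|\D\mu|$ is sharp. The cusp $\{(s,\pm s^2):0\le s\le1\}\subset\R^2$ is not quasiconvex, so it carries a $W_1$-BV curve that solves \eqref{CE} with no finite-mass derivation. Both spaces are compact. Hence on both the solutions are the $W_\ell$-BV curves, and $|\D\mu|_\ell=\min_\cD\pr^I_\#|\cD|$.
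\end{example}

\begin{example}[Bridges without a limit]\label{ex:bridges}
We prove Theorem~\ref{thm:intrinsic}\,\ref{it:i4}. Let $H$ be the space of square-summable sequences, with basis $(e_n)_{n\ge1}$, and let $\Omega\coloneqq\{-1,1\}^\N$. For $\omega\in\Omega$, let $\omega^n$ be $\omega$ with its $n$-th digit flipped, and put $p(\omega)\coloneqq\sum_k2^{-k}\omega_ke_k$. In the Hilbert space $\R\oplus H\oplus H$ consider the points $a(\omega)\coloneqq(0,p(\omega),0)$, $b(\omega)\coloneqq(1,p(\omega),0)$ and the \emph{bridges}
\[
c_{n,\omega}(s)\coloneqq\big(s,\ (1-s)p(\omega)+sp(\omega^n),\ s(1-s)\omega_ne_n\big),\qquad s\in[0,1].
\]
The bridge $c_{n,\omega}$ joins $a(\omega)$ to $b(\omega^n)$ and has length at most $2$. For $L\in\N$, let $Z_L$ be the union of all bridges and of all segments from $o_L\coloneqq(-L,0,0)$ to the points $a(\omega)$.

\smallskip\noindent$\bullet$ \textit{Closedness.} The segments form a compact set, and so do the bridges with a fixed $n$. If points $c_{n_j,\omega_j}(s_j)$ converge and $n_j\to\infty$, the last component forces $s_j(1-s_j)\to0$. The limit then lies in $a(\Omega)\cup b(\Omega)\subset Z_L$. So $Z_L$ is closed, $\sigma$-compact and rectifiably connected.

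\smallskip\noindent$\bullet$ \textit{Every path in $Z_L$ from $a(\omega)$ to $b(\omega)$ meets $o_L$.} Write points as $(s,u,w)$. The relatively open sets $U_0\coloneqq\{-L<s<1\}$ and $U_1\coloneqq\{s>0\}$ cover $Z_L\setminus\{o_L\}$. Define continuous maps $F_i\colon U_i\to\Omega$ by
\[
(F_0)_k\coloneqq\begin{cases}2^ku_kL/(L+s),&s\le0,\\ 2^ku_k+2w_k/(1-s),&s\ge0,\end{cases}
\qquad (F_1)_k\coloneqq2^ku_k-2w_k/s .
\]
On the bridge $c_{n,\omega'}$ we have $F_0=\omega'$ and $F_1=(\omega')^n$ where they are defined. A path from $a(\omega)$ to $b(\omega)$ avoiding $o_L$ splits into finitely many pieces lying alternately in $U_0$ and $U_1$, the first in $U_0$ and the last in $U_1$. On each piece the relevant $F_i$ is constant, because $\Omega$ is totally disconnected. At each of the odd number of junctions, exactly one digit flips. This contradicts $F_0(a(\omega))=\omega=F_1(b(\omega))$. Hence $\ell(a(\omega),b(\omega))\ge2L$.

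\smallskip\noindent$\bullet$ \textit{The constant $\kappa$.} Let $\omega$ be uniformly distributed, and let $\sigma_n$ and $\sigma$ be the laws of $(a(\omega),b(\omega^n))$ and $(a(\omega),b(\omega))$. They have the same marginals and $\sigma_n\to\sigma$, but $\int\ell\dd\sigma_n\le2$ and $\int\ell\dd\sigma\ge2L$. Finally, place the translates $Z_L-o_L$, $L\in\N$, in mutually orthogonal subspaces of a Hilbert space, and let $X$ be their union. It is closed, $\sigma$-compact and rectifiably connected. A path avoiding the origin stays in one translate, so both estimates persist in $X$. Thus $\kappa(X)\ge L$ for all $L$.
\end{example}

\subsubsection*{Organization of the paper}
\textbf{Section~\ref{sec:prel}} fixes the notation and recalls the facts we use. \textbf{Section~\ref{sec:sup}} proves the superposition principle, \textbf{Section~\ref{sec:char}} proves Theorem~\ref{thm:main}, and \textbf{Section~\ref{sec:sharp}} completes the proofs of Theorems~\ref{thm:intrinsic} and~\ref{thm:W1}. The \textbf{Appendix} treats elementary properties of $\ell$ and $\ell_g$.

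\section{Preliminaries}\label{sec:prel}

\subsection{Basic notions and notations}
For finite measures $\m_0,\m_1$ of equal mass, $\Cpl(\m_0,\m_1)$ is the set of their couplings. For a universally measurable extended distance $\rho\ge d$,
\[
W_\rho(\m_0,\m_1)\coloneqq\inf\Big\{\int\rho\dd\sigma:\sigma\in\Cpl(\m_0,\m_1)\Big\}.
\]
By gluing, $W_\rho$ satisfies the triangle inequality. It is homogeneous and subadditive under sums of measures, and $W_\rho$-convergence implies narrow convergence. We write $\|\cdot\|$ for the total variation norm, $|\dot c|$ for the metric derivative of a curve $c$, and $\len(c)$ for its length. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:ell}
\leavevmode
\begin{enumerate}
\item\label{it:l1} The sets $\{\ell<a\}$ are analytic, so $\ell$ is universally measurable. The extended metric space $(X,\ell)$ is complete.
\item\label{it:l2} If $g$ is a coercive weight, then $\ell_g$ is lower semicontinuous.
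\item\label{it:l3} If $X$ is locally compact, then $\ell$ is lower semicontinuous and $X$ has shortest curves.
\item\label{it:l4} For every finite measure $\lambda$ on $I\times X$ and $\eps>0$, some coercive weight satisfies $\int(g(x)-1)\dd\lambda\le\eps$.
\end{enumerate}
\end{lemma}

\subsection{BV-curves in extended metric spaces}\label{sec:BV}
Let $u$ map a subset of $I$ into a space with an extended distance $\rho$. For $A$ in the domain of $u$, let $\Var_\rho(u;A)$ be the supremum of $\sum_i\rho(u_{t_i},u_{t_{i+1}})$ over finite increasing sequences in $A$. We call $u$ \emph{$\rho$-BV} if $\Var_\rho(u;I')<\infty$ for some $I'\subset I$ of full measure. After removing countably many points from $I'$, the restriction $u|_{I'}$ is continuous, and we then call $I'$ a \emph{good set}. For an open interval $J\subset I$, the number $\Var_\rho(u;I'\cap J)$ is unchanged when $I'$ is replaced by a dense subset. It is therefore independent of the good set, and it equals $|\D u|_\rho(J)$ for a unique finite measure $|\D u|_\rho$. For $W_1$ these notions agree with those of \cite{ALS26}, by Theorem~2.11 and Remark~2.12 there.

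We equip $D(I;X)$ with the $\sigma$-algebra generated by the evaluations, which is the Borel $\sigma$-algebra of the Skorokhod topology. If $\gamma\in D(I;X)$ and $Q\subset I$ is countable and dense, then
\begin{equation}\label{eq:dense}
\Var_\ell(\gamma;J)=\Var_\ell(\gamma;Q\cap J)\qquad\text{for every open interval }J\subset I.
\end{equation}
Indeed, suppose the right-hand side is finite and $t\in J$. Then $\gamma_q$ is $\ell$-Cauchy as $q\downarrow t$ in $Q$, so it converges in $\ell$, and the limit must be $\gamma_t$. By \eqref{eq:dense}, $\Var_\ell(\gamma;J)$ is universally measurable in $\gamma$, and it equals $|\D\gamma|_\ell(J)$ when $\Var_\ell(\gamma;I)<\infty$. Hence $\int|\D\gamma|_\ell\dd\pi$ is a well-defined measure for $\pi$ as in \cdBl.

\subsection{Derivations}
We use the following facts from \cite[Proposition~3.2, Lemma~3.5, Corollary~3.11, Proposition~A.1]{ALS26}.
\begin{enumerate}[label=(D\arabic*)]
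\item\label{D1} A derivation with $|\cD f|\le\Lip(f)\lambda$ for all $f$, where $\lambda$ is finite, has finite mass and $|\cD|\le\lambda$. Thus $|\cD|$ is the least upper bound of the measures $\cD f$ with $\Lip(f)\le1$.
\item\label{D2} Equation \eqref{CE} says that $\pr^I_\#(\cD f)$ is the distributional derivative of $t\mapsto\int f\dd\mu_t$ for every $f$. If $\cD$ has finite mass, then $(\mu_t)$ is $W_1$-BV. The space $(\Prob(X),W_1)$ is complete.
\end{enumerate}
We also recall the terminology of \cite[Section~3.3]{ALS26}. A finite-mass derivation $\cC$ is a \emph{spatial cycle} if $\pr^I_\#(\cC f)=0$ for all $f$. It is a \emph{subderivation} of $\cD$ if $|\cC|+|\cD-\cC|=|\cD|$. The singular parts of the measures $\cD f$ with respect to $\mu$ form a derivation $\cD^\perp$, and $|\cD^\perp|=|\cD|^\perp$. A solution is \emph{minimal} if no nonzero spatial cycle is a subderivation of $\cD^\perp$.

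\subsection{Metric currents}
A \emph{$1$-current} \cite{AK} on a complete separable metric space $Y$ is a bilinear functional $S$ on $\Lipb(Y)\times\Lip(Y)$ with three properties. First, $S(\psi,\varphi)$ is continuous in $\varphi$ under pointwise convergence with bounded Lipschitz constants. Second, it vanishes if $\varphi$ is constant on a neighbourhood of $\{\psi\neq0\}$. Third, $|S(\psi,\varphi)|\le\Lip(\varphi)\int|\psi|\dd\lambda$ for some finite measure $\lambda$, the least of which is denoted by $\mathrm M_S$. The current is \emph{normal} if $\partial S\coloneqq S(1,\cdot)$ is a finite signed measure.

\begin{theorem}[{\cite[Proposition~3.8 and Theorem~5.1]{PS}}]\label{thm:PS}
Let $S$ be a normal $1$-current on $Y$. There are a $1$-current $C$ with $\partial C=0$ and a finite Borel measure $\eta$ on Lipschitz curves $\theta\colon[0,1]\to Y$ such that
\[
S(\psi,\varphi)=C(\psi,\varphi)+\iint_0^1\psi(\theta_r)(\varphi\circ\theta)'(r)\dd r\dd\eta,\qquad \mathrm M_S(Y)=\mathrm M_C(Y)+\int\len(\theta)\dd\eta .
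\]
The images of $\eta$ under $\theta\mapsto\theta_0$ and $\theta\mapsto\theta_1$ are $(\partial S)^-$ and $(\partial S)^+$.
\end{theorem}

In \cite{PS}, curves are taken up to reparametrization. The constant-speed curves form a Borel subset of $C([0,1];Y)$ that maps continuously and bijectively onto the classes. By the Lusin--Souslin theorem \cite[Section~15.A]{Kec}, we may therefore regard $\eta$ as a measure on $C([0,1];Y)$.

\section{Derivations and superposition}\label{sec:sup}

\subsection{From augmented curves to derivations}
Let $Y\coloneqq[0,T]\times X$ carry the distance $(|t-s|^2+d(x,y)^2)^{1/2}$. An \emph{augmented curve} is a Lipschitz map $\theta=(\tau,c)\colon[0,1]\to Y$ with $\tau$ nondecreasing, $\tau_0=0$ and $\tau_1=T$. These curves form a Borel set $\Gamma\subset C([0,1];Y)$. The \emph{skeleton} of $\theta$ is
\[
\gamma^\theta_t\coloneqq c_{r_\theta(t)},\qquad r_\theta(t)\coloneqq\max\{r:\tau_r\le t\},\qquad t\in I.
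\]
The function $r_\theta(t)$ is nondecreasing and right-continuous in $t$, and upper semicontinuous in $\theta$. Hence $\theta\mapsto\gamma^\theta$ is a measurable map into $D(I;X)$. We have $\tau_\#(\tau'\Leb)=\Leb$ on $[0,T]$, and $r=r_\theta(\tau_r)$ whenever $\tau'_r>0$ and $r<1$. Therefore
\begin{equation}\label{eq:cov}
\int_0^1\psi(\theta_r)\tau'_r\dd r=\int_I\psi(t,\gamma^\theta_t)\dd t\qquad\text{for bounded Borel }\psi.
\end{equation}
Given $\eta\in\Prob(\Gamma)$ with $\int\len(c)\dd\eta<\infty$, let $\pi^\eta$ be the law of $\gamma^\theta$ and $\mu^\eta_t$ the law of $\gamma^\theta_t$. Define
\[
\lambda_\eta\coloneqq\int\theta_\#\big(|\dot c|\Leb\big)\dd\eta,\qquad \cD_\eta f\coloneqq\int\theta_\#\big((f\circ c)'\Leb\big)\dd\eta,
\]
both restricted to $I\times X$. The derivatives here, taken as upper limits of difference quotients, are jointly Borel in $(r,\theta)$.

\begin{lemma}\label{lem:eta}
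$\cD_\eta$ is a finite-mass derivation, $|\cD_\eta|\le\lambda_\eta$, and $(\mu^\eta,\cD_\eta)$ solves \eqref{CE}. Moreover, $\int|\D\gamma|_\ell\dd\pi^\eta\le\pr^I_\#\lambda_\eta$, and for $g\equiv1$ or $g$ coercive,
\begin{equation}\label{eq:Wg}
W_{\ell_g}(\mu^\eta_s,\mu^\eta_t)\le\int_{(s,t]\times X}g\dd\lambda_\eta\qquad\text{for all }s<t\text{ in }I.
\end{equation}
\end{lemma}

\begin{proof}
The Leibniz rule holds along each curve, and $|(f\circ c)'|\le\Lip(f)|\dot c|$, so \ref{D1} applies. To obtain \eqref{CE}, integrate the derivative of $\xi(\tau_r)f(c_r)$ in $r$ and $\theta$, and use \eqref{eq:cov}. Since $\tau^{-1}((s,t])=(r_\theta(s),r_\theta(t)]$, we have
\[
\ell_g(\gamma^\theta_s,\gamma^\theta_t)\le\int_{\tau^{-1}((s,t])}g(c_r)|\dot c_r|\dd r.
\]
Integration in $\theta$ gives \eqref{eq:Wg}. For $g\equiv1$, summing over partitions gives $\Var_\ell(\gamma^\theta;J)\le\int_{\tau^{-1}(J)}|\dot c|\dd r$ for all open intervals $J\subset I$. This proves the remaining claim.
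\end{proof}

\subsection{From derivations to augmented curves}

\begin{theorem}[Superposition principle]\label{thm:sup}
Let $(\mu_t)\subset\Prob(X)$ be a Borel family, and let $(\mu,\cD)$ solve \eqref{CE} with $\cD$ of finite mass. There are $\eta\in\Prob(\Gamma)$ with $\int\len(c)\dd\eta<\infty$ and a spatial cycle $\cC$ such that
\begin{enumerate}
\item $\mu^\eta_t=\mu_t$ for a.e.\ $t\in I$;
\item $\cD=\cD_\eta+\cC$, \ $|\cD_\eta|=\lambda_\eta$ \ and \ $|\cD|=\lambda_\eta+|\cC|$;
\item $\cC$ is a subderivation of $\cD^\perp$.
\end{enumerate}
In particular, if the solution is minimal, then $\cD=\cD_\eta$ and $|\cD|=\lambda_\eta$.
\end{theorem}

\begin{proof}
Replacing $d$ by $d\wedge1$ does not change $\Lipb(X)$, $\lipa$, the Lipschitz curves or their metric derivatives. So we may assume that $Y$ is bounded. By \ref{D2}, $\mu_t$ has limits $\mu_0,\mu_T\in\Prob(X)$ at the ends of $I$ along a good set. Put $\beta\coloneqq\delta_T\otimes\mu_T-\delta_0\otimes\mu_0$.

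For signed measures $p_0,p_1$, let $|(p_0,p_1)|$ be the variation of the $\R^2$-valued measure $(p_0,p_1)$ in the Euclidean norm. Set $\Lambda\coloneqq|(\mu,|\cD|)|$. Then $\mu=a\Lambda$ and $|\cD|=b\Lambda$ with $a^2+b^2=1$.

\step{1}{Polynomials in time}
Let $\cA$ be the algebra of functions $\varphi(t,x)=\sum_{j=0}^Nt^jf_j(x)$ with $f_j\in\Lipb(X)$, and define
\[
\cT\varphi\coloneqq(\partial_t\varphi)\mu+\sum_jt^j\cD f_j .
\]
The map $\cT$ is linear and satisfies the Leibniz rule. By \ref{D2} and integration by parts in time, $\cT\varphi(Y)=\int\varphi\dd\beta$. Applying this to a product, we get
\begin{equation}\label{eq:parts}
\int\psi\dd\cT\varphi=\int\psi\varphi\dd\beta-\int\varphi\dd\cT\psi\qquad\text{for }\psi,\varphi\in\cA.
\end{equation}
We claim that
\begin{equation}\label{eq:bound}
|\cT\varphi|\le\Lip(\varphi)\Lambda .
\end{equation}
Write $\cD f_j=v_j\Lambda$. At $\Lambda$-a.e.\ $(t,x)$ we have $|\sum_js^jv_j|\le b\,\lipa(\varphi(s,\cdot))(x)$ for all rational $s$. Both sides are continuous in $s$, so we may take $s=t$. Hence the density of $|\cT\varphi|$ is at most $a|A|+bG\le(A^2+G^2)^{1/2}$, where $A\coloneqq\partial_t\varphi(t,x)$ and $G\coloneqq\lipa(\varphi(t,\cdot))(x)$.

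It remains to see that $(A^2+G^2)^{1/2}\le\Lip(\varphi)$ for $t\in I$. This is clear if $G=0$. Otherwise choose $y_k,z_k\to x$ with $d_k\coloneqq d(y_k,z_k)>0$ and $(\varphi(t,y_k)-\varphi(t,z_k))/d_k\to G$. Since $\partial_t\varphi$ is continuous,
\[
\varphi(t+Ad_k/G,y_k)-\varphi(t,z_k)=\big(A^2/G+G+o(1)\big)d_k .
\]
The two points are at distance $(1+A^2/G^2)^{1/2}d_k$, and the claim follows.

\step{2}{The space-time current}
Every $\varphi\in\Lip(Y)$ is a uniform limit of functions $\varphi_n\in\cA$ with $\limsup_n\Lip(\varphi_n)\le\Lip(\varphi)$. Indeed, extend $\varphi$ constantly in time and mollify in $t$. This does not increase the Lipschitz constant, and it produces a $C^1$ map from $[0,T]$ into the Banach space $\Lipb(X)$. Approximating its derivative by Bernstein polynomials and integrating, we approximate it by elements of $\cA$ in $C^1([0,T];\Lipb(X))$, hence in the norm of $\Lipb(Y)$. In particular, $\cA$ is dense in $L^1(\Lambda)$.

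By \eqref{eq:bound}, the densities of $\cT\varphi_n$ are bounded in $L^\infty(\Lambda)$. By \eqref{eq:parts}, their integrals against each $\psi\in\cA$ converge. They therefore converge weakly$^*$, to the density of a measure $\cT\varphi$ that satisfies \eqref{eq:bound}, and \eqref{eq:parts} for all $\psi\in\cA$. The latter identity determines $\cT\varphi$, so the extension is well defined and linear. It also shows that the densities converge weakly$^*$ whenever $\varphi_n\to\varphi$ pointwise with bounded Lipschitz constants. Consequently the Leibniz rule extends to $\Lip(Y)$.

If $\varphi$ equals a constant $k$ on $\{\psi\ne0\}$, then $0=\cT((\varphi-k)\psi)=(\varphi-k)\cT\psi+\psi\cT\varphi$. Multiplying by $\psi$ gives $\psi^2\cT\varphi=0$, so $\psi\cT\varphi=0$. We conclude that $S(\psi,\varphi)\coloneqq\int\psi\dd\cT\varphi$ is a normal $1$-current with $\mathrm M_S\le\Lambda$ and $\partial S=\beta$.

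\step{3}{Comparison of masses}
Let $C$ and $\eta$ be given by Theorem~\ref{thm:PS}. Then $\eta$ is a probability measure on curves $\theta=(\tau,c)$ with $\tau_0=0$ and $\tau_1=T$. Define the following measures on $Y$:
\[
q_0\coloneqq\int\theta_\#(\tau'\Leb)\dd\eta,\qquad \bar q_0\coloneqq\int\theta_\#(|\tau'|\Leb)\dd\eta,\qquad q_1\coloneqq\int\theta_\#(|\dot c|\Leb)\dd\eta .
\]
Since $|\dot\theta|^2=|\tau'|^2+|\dot c|^2$ a.e., we have $\int\len(\theta)\dd\eta\ge|(\bar q_0,q_1)|(Y)$.

Next put $\cR\varphi\coloneqq\cT\varphi-\int\theta_\#((\varphi\circ\theta)'\Leb)\dd\eta$, so that $C(\psi,\varphi)=\int\psi\dd\cR\varphi$. Thus $|\cR\varphi|\le\Lip(\varphi)\mathrm M_C$ and $\cR\varphi(Y)=0$. Let $p_0\coloneqq\cR t=\mu-q_0$. Let $p_1\ge0$ be the least upper bound of the measures $\cR f$ over $1$-Lipschitz $f\colon X\to\R$.

For a unit vector $(\alpha_0,\alpha_1)$ with $\alpha_1\ge0$, the function $\alpha_0t+\alpha_1f$ is $1$-Lipschitz on $Y$. Taking the supremum over $f$ yields $\alpha_0p_0+\alpha_1p_1\le\mathrm M_C$. Taking the supremum over countably many unit vectors then yields $|(p_0,p_1)|\le\mathrm M_C$. Also $\cD f\le p_1+q_1$ for all such $f$, so $|\cD|\le p_1+q_1$ by \ref{D1}. Altogether,
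\begin{equation}\label{eq:chain}
\begin{aligned}
\Lambda(Y)\ge\mathrm M_S(Y)&\ge|(p_0,p_1)|(Y)+|(\bar q_0,q_1)|(Y)\\
&\ge|(p_0,p_1)|(Y)+|(q_0,q_1)|(Y)\ge|(\mu,p_1+q_1)|(Y)\ge\Lambda(Y).
\end{aligned}
\end{equation}

\step{4}{The equality case}
All inequalities in \eqref{eq:chain} are equalities. The Euclidean norm is strictly increasing in the modulus of each entry, so $\bar q_0=|q_0|$ and $p_1+q_1=|\cD|$. It is strictly convex, so equality in the triangle inequality gives
\[
(p_0,p_1)=h\,(\mu,|\cD|)\qquad\text{for some Borel }h\colon Y\to[0,1].
\]
As $p_0(Y)=0$, we get $h=0$ $\mu$-a.e. Therefore $p_1\perp\mu$ and $\bar q_0=q_0=\mu$. It follows that $\tau'\ge0$ a.e.\ for $\eta$-a.e.\ curve, that is, $\eta\in\Prob(\Gamma)$. By \eqref{eq:cov}, $\mu^\eta=q_0=\mu$, which is (1).

Since $p_1+q_1=|\cD|$, both measures are concentrated on $I\times X$. Thus $q_1=\lambda_\eta$, and the derivation $\cC\coloneqq\cD-\cD_\eta$ satisfies $\cC f=\cR f$ and $|\cC|=p_1$. The inequalities $|\cD|\le|\cD_\eta|+|\cC|\le q_1+p_1=|\cD|$ prove (2). Both $\cD$ and $\cD_\eta$ solve \eqref{CE} with the same $\mu$, so $\cC$ is a spatial cycle by \ref{D2}. Finally, $|\cC|\perp\mu$ gives $\cD^\perp-\cC=\cD_\eta^\perp$ and $|\cD^\perp|=|\cD_\eta^\perp|+|\cC|$, which is (3).
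\end{proof}

Together with Lemma~\ref{lem:eta}, this gives the estimates we need.

\begin{corollary}\label{cor:sup}
Let $(\mu,\cD)$ be as in Theorem~\ref{thm:sup}. There is a lift $\pi$ as in \cdBl{} with $\int|\D\gamma|_\ell\dd\pi\le\pr^I_\#|\cD|$. If $g\equiv1$, or if $g$ is coercive and $\int g\dd|\cD|<\infty$, then $(\mu_t)$ is $W_{\ell_g}$-BV and $|\D\mu|_{\ell_g}\le\pr^I_\#(g|\cD|)$.
\end{corollary}

\section{Characterization of solutions}\label{sec:char}

\subsection{From BV-Wasserstein curves to path measures}
We use compactness in a countable product, as in \cite{AES} and \cite[Theorem~4.3]{ALS26}. The marginals stay fixed along the approximation, which is why \eqref{eq:kappa} suffices.

\begin{lemma}\label{lem:lift}
Let $(\rho,k)$ be either $(\ell_g,1)$ with $g$ coercive, or $(\ell,\kappa(X))$ with $\kappa(X)<\infty$. Let $(\mu_t)$ be $W_\rho$-BV, and let $Q$ be a countable dense subset of a good set. There is $\tilde\pi\in\Prob(X^Q)$ with marginals $(\mu_q)_{q\in Q}$ such that
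\[
\int\Var_\ell(z;Q)\dd\tilde\pi(z)\le k\,|\D\mu|_\rho(I).
\]
\end{lemma}

\begin{proof}
In both cases,
\begin{equation}\label{eq:k}
\int\ell\dd\sigma\le k\liminf_n\int\rho\dd\sigma_n\qquad\text{whenever }\sigma_n\to\sigma\text{ with fixed marginals}.
\end{equation}
In the first case this follows from $\ell\le\ell_g$ and Lemma~\ref{lem:ell}\,\ref{it:l2}. Let $Q_n\uparrow Q$ be finite sets. Glue almost optimal couplings between consecutive times of $Q_n$, and let the coordinates $q\notin Q_n$ be independent with laws $\mu_q$. This gives $\tilde\pi_n\in\Prob(X^Q)$ with marginals $\mu_q$ and
\[
\int\Var_\rho(z;Q_n)\dd\tilde\pi_n\le|\D\mu|_\rho(I)+1/n .
\]
The sequence is tight because its marginals are fixed. Pass to a subsequence converging narrowly to some $\tilde\pi$, which has the same marginals. For fixed $j$, apply \eqref{eq:k} to each pair of consecutive times of $Q_j$:
\[
\int\Var_\ell(z;Q_j)\dd\tilde\pi\le k\liminf_n\int\Var_\rho(z;Q_j)\dd\tilde\pi_n\le k\,|\D\mu|_\rho(I).
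\]
We conclude by monotone convergence in $j$.
\end{proof}

\subsection{From path measures to derivations}
The next result extends the bridging of jumps by geodesics in \cite[Theorem~4.7]{ALS26}.

\begin{proposition}\label{prop:fill}
Let $Q\subset I$ be countable and dense, and let $\tilde\pi\in\Prob(X^Q)$ satisfy $E\coloneqq\int\Var_\ell(z;Q)\dd\tilde\pi<\infty$. Let $(\mu_t)$ be a Borel family such that, for a.e.\ $t$, the law of $z_q$ converges narrowly to $\mu_t$ as $q\downarrow t$. Then for every $\eps>0$ there is a solution $(\mu,\cD)$ of \eqref{CE} with $|\cD|(I\times X)\le(1+\eps)E$. If $X$ has shortest curves, $\eps=0$ is allowed.
\end{proposition}

\begin{proof}
\step{1}{A single path}
Let $z\in X^Q$ with $\Var_\ell(z;Q)<\infty$. We construct $\theta=(\tau,c)\in\Gamma$ such that
\begin{equation}\label{eq:fill}
(q,z_q)\in\theta([0,1])\ \text{ for all }q\in Q,\qquad\len(c)\le(1+\eps)\Var_\ell(z;Q).
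\end{equation}
The function $s(q)\coloneqq q+\Var_\ell(z;Q\cap(0,q])$ is strictly increasing. On $P\coloneqq s(Q)$ define $\tau_{s(q)}\coloneqq q$ and $c_{s(q)}\coloneqq z_q$, and put $w_r\coloneqq r-\tau_r$. For $r<r'$ in $P$,
\[
0\le\tau_{r'}-\tau_r\le r'-r,\qquad\ell(c_r,c_{r'})\le w_{r'}-w_r .
\]
As $(X,\ell)$ is complete, $\tau$ and $c$ extend to $\overline P$ with the same inequalities. Between $\min\overline P$ and $\max\overline P$, the function $\tau$ goes from $0$ to $T$, and $w$ increases by at most $\Var_\ell(z;Q)$.

Let $(a,b)$ be a bounded component of $\R\setminus\overline P$. Then $\tau_a=\tau_b$, since any $q\in Q\cap(\tau_a,\tau_b)$ would give $s(q)\in(a,b)$. Hence $\ell(c_a,c_b)\le b-a$. On $[a,b]$, let $\tau$ be constant and let $c$ be a constant-speed curve from $c_a$ to $c_b$ of length at most $(1+\eps)(b-a)$. Now $d(c_r,c_{r'})\le(1+\eps)(w_{r'}-w_r)$ for all $r<r'$ in $[\min\overline P,\max\overline P]$. Rescaling this interval to $[0,1]$ gives \eqref{eq:fill}.

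\step{2}{Superposition}
Choose a Borel set $N\subset X^Q$ of full measure on which $\Var_\ell(\cdot\,;Q)$ is finite and Borel. The pairs $(z,\theta)\in N\times\Gamma$ satisfying \eqref{eq:fill} form a Borel set, because the first condition is closed and length is lower semicontinuous. By Step~1 this set projects onto $N$. The Jankov--von Neumann theorem \cite[Theorems~18.1 and~21.10]{Kec} provides a universally measurable selection $z\mapsto\theta$. Let $\eta$ be the image of $\tilde\pi$ under it.

If $\theta_{r_q}=(q,z_q)$, then $r_q\downarrow r_\theta(t)$ as $q\downarrow t$. So $\gamma^\theta_t=\lim_{q\downarrow t}z_q$ for every $t\in I$, and therefore $\mu^\eta_t=\mu_t$ for a.e.\ $t$. By Lemma~\ref{lem:eta}, $\cD\coloneqq\cD_\eta$ solves \eqref{CE} and has mass at most $\int\len(c)\dd\eta\le(1+\eps)E$.
\end{proof}

\subsection{The Eulerian variation}
For a Borel set $B\subset I$, let $\one_B\cD$ denote the derivation $f\mapsto\one_{B\times X}\cD f$. By \ref{D2}, solutions with the same $\mu$ can be patched together along Borel sets of times.

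\begin{lemma}\label{lem:E}
Assume \cdC. There is a finite measure $\DE$ on $I$ such that:
\begin{enumerate}
\item\label{it:e1} for every $\eps>0$, some $\cD$ as in \cdC{} satisfies $\pr^I_\#|\cD|\le(1+\eps)\DE$;
\item\label{it:e2} if a finite-mass derivation $\cD'$ solves \eqref{CE} with $\mu$ on an open interval $J\subset I$, then $\DE\le\pr^I_\#|\cD'|$ on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the infimum of $|\cD|(I\times X)$ over all solutions, and choose solutions $\cD_n$ of mass at most $M+1/n$. Write $\pr^I_\#|\cD_n|=w_n\vartheta$ for a common finite measure $\vartheta$. Set $w\coloneqq\inf_nw_n$ and $\DE\coloneqq w\vartheta$.

Let $B_n$ be the set of times at which $w>0$ and $n$ is the first index with $w_n\le(1+\eps)w$. The measure $\pr^I_\#(\cD_nf)$ does not depend on $n$, and its variation is at most $\Lip(f)w_n\vartheta$. Hence it vanishes on $\{w=0\}$. So $\sum_n\one_{B_n}\cD_n$ is a solution, and it satisfies \ref{it:e1}.

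For Borel $B\subset J$, the derivation $\one_B\cD'+\one_{I\setminus B}\cD_n$ is a solution on $I$. Therefore
\[
M\le|\cD'|(B\times X)+M+1/n-\DE(B),
\]
and $n\to\infty$ gives \ref{it:e2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:sup} and Lemma~\ref{lem:ell}\,\ref{it:l4} show that \cdC{} implies \cdAg{} and \cdBl.

Assume \cdAg, and take $\tilde\pi$ from Lemma~\ref{lem:lift}. The curve is narrowly continuous on a good set, so Proposition~\ref{prop:fill} gives a solution of mass at most $(1+\eps)|\D\mu|_{\ell_g}(I)$. Assume instead \cdBl, and let $\tilde\pi$ be the law of $\gamma|_Q$ for a countable dense $Q$. The paths are right-continuous, so Proposition~\ref{prop:fill} gives a solution of mass at most $(1+\eps)\int\Var_\ell(\gamma;I)\dd\pi$. This proves the equivalence.

Both constructions apply on every open interval $J\subset I$. By Lemma~\ref{lem:E}\,\ref{it:e2},
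\[
\DE(J)\le|\D\mu|_{\ell_g}(J),\qquad\DE(J)\le\int|\D\gamma|_\ell(J)\dd\pi .
\]
These inequalities pass to open sets, and then to Borel sets by outer regularity. Also $\DE\le\pr^I_\#|\cD|$ for every solution. Hence $\DE(B)$ is at most each infimum in \eqref{eq:main}.

Conversely, take $\cD$ from Lemma~\ref{lem:E}\,\ref{it:e1}, a coercive $g$ with $\int(g-1)\dd|\cD|\le\eps$, and $\pi$ from Corollary~\ref{cor:sup}. For these choices, the three quantities in \eqref{eq:main} are at most $(1+\eps)\DE(B)+\eps$.
\end{proof}

\section{The role of the geometry}\label{sec:sharp}

\subsection{Sufficient conditions}

\begin{proof}[Proof of Theorem~\ref{thm:intrinsic}\,\ref{it:i1} and \ref{it:i2}]
Corollary~\ref{cor:sup} with $g\equiv1$ shows that \cdC{} implies \cdAl, and that $|\D\mu|_\ell\le\pr^I_\#|\cD|$ for all solutions. Thus $|\D\mu|_\ell\le\DE$. If $\kappa(X)<\infty$, we repeat the preceding proof with $(\rho,k)=(\ell,\kappa(X))$ in Lemma~\ref{lem:lift}. This gives the converse implication and the upper bound in \eqref{eq:twosided}.

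If $\ell$ is lower semicontinuous, then clearly $\kappa(X)=1$. If $(X,\ell)$ is separable, it is Polish, and by the Lusin--Souslin theorem it has the same Borel sets as $(X,d)$. The set $\Cpl(\m_0,\m_1)$ is compact in the narrow topology induced by $\ell$. On this set, that topology therefore agrees with the coarser Hausdorff one induced by $d$. Since $\ell$ is lower semicontinuous in its own topology, $\kappa(X)=1$.

If $\kappa(X)=1$ and $X$ has shortest curves, Proposition~\ref{prop:fill} with $\eps=0$ gives a solution of mass at most $|\D\mu|_\ell(I)$. As $\pr^I_\#|\cD|\ge|\D\mu|_\ell$, these two measures coincide. Locally compact spaces are covered by Lemma~\ref{lem:ell}\,\ref{it:l3}, and on geodesic spaces $\ell=d$.
\end{proof}

\subsection{Sweeping curves}
Given Borel maps $x,y\colon(0,1)\to X$, define the \emph{sweeping curve}
\[
\nu_r\coloneqq y_\#\big(\Leb|_{(0,r)}\big)+x_\#\big(\Leb|_{(r,1)}\big),\qquad r\in[0,1].
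\]
At time $r$, the particle labelled $r$ jumps from $x_r$ to $y_r$. We call $K(\nu)\coloneqq\int_0^1\ell(x_r,y_r)\dd r$ its \emph{cost}.

\begin{lemma}\label{lem:sweep}
Let $(\mu,\cD)$ solve \eqref{CE} with $\cD$ of finite mass. Suppose that $\mu_t=a\,\nu_{u(t)}+\m$ on an open interval $J\subset I$, where $a>0$, $\m$ is a fixed measure, and $u\colon J\to(0,1)$ is an affine bijection. Then $|\cD|(J\times X)\ge aK(\nu)$.
\end{lemma}

\begin{proof}
Restrict $\cD$ to $J\times X$, push it forward by $u$, and multiply it by $\operatorname{sgn}(u')/a$. This reduces the claim to the case $I=J=(0,1)$ and $\mu_t=\nu_t$. Then $\pr^I_\#(\cD f)=(f(y_r)-f(x_r))\dd r$.

Fix a coercive $g$ with $\int(g-1)\dd|\cD|\le\eps$. For $0<r<r+h<1$, let $\m_0^h$ and $\m_1^h$ be the images under $x$ and $y$ of the uniform probability on $(r,r+h)$. The derivation
\[
f\mapsto h^{-1}\,\delta_{1/2}\otimes\pr^X_\#\big(\one_{(r,r+h)\times X}\cD f\big)
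\]
solves \eqref{CE} for the curve that equals $\m_0^h$ before time $1/2$ and $\m_1^h$ afterwards. By Corollary~\ref{cor:sup},
\[
W_{\ell_g}(\m_0^h,\m_1^h)\le h^{-1}\int_{(r,r+h)\times X}g\dd|\cD| .
\]
Let $h\downarrow0$. For a.e.\ $r$, the right-hand side converges to the density at $r$ of the absolutely continuous part of $\pr^I_\#(g|\cD|)$. By Lebesgue differentiation, for a.e.\ $r$ we also have $\m_0^h\to\delta_{x_r}$ and $\m_1^h\to\delta_{y_r}$ narrowly, so any couplings of them converge to $\delta_{(x_r,y_r)}$. As $\ell_g$ is lower semicontinuous, the density is at least $\ell_g(x_r,y_r)\ge\ell(x_r,y_r)$. Integrating in $r$ gives $K(\nu)\le|\cD|(I\times X)+\eps$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\rho\in\{d,\ell\}$. Suppose that for every $n\ge1$ there are a sweeping curve $\nu^n$ and $A_n\in(0,\infty)$ with $\Var_{W_\rho}(\nu^n;[0,1])\le A_n$ and $K(\nu^n)\ge4^nA_n$. Then some $W_\rho$-BV Borel family does not satisfy \cdC.
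\end{lemma}

\begin{proof}
Choose $N_n\in\N$ so large that $a_n\coloneqq2^{-n}/(2N_nA_n)\le2^{-n}$. Take disjoint open intervals $I_n\subset I$ and divide $I_n$ into $2N_n$ equal parts. Let $u_n\colon I\to[0,1]$ be continuous, zero outside $I_n$, and affine from each part onto $[0,1]$. Fix $o\in X$ and set
\[
\mu_t\coloneqq\sum_na_n\,\nu^n_{u_n(t)}+\Big(1-\sum_na_n\Big)\delta_o .
\]
Then $\Var_{W_\rho}(\mu;I)\le\sum_n2N_na_nA_n=1$. Lemma~\ref{lem:sweep} applies on each part of each $I_n$. A solution would therefore have mass at least $\sum_n2N_na_n4^nA_n=\sum_n2^n=\infty$.
\end{proof}

The next lemma turns a failure of \eqref{eq:kappa} into a sweeping curve whose cost is large compared with its variation.

\begin{lemma}\label{lem:gap}
Let $X$ be rectifiably connected and $1\le k<\kappa(X)$. There are a sweeping curve $\nu$ and $A\in(0,\infty)$ with $\Var_{W_\ell}(\nu;[0,1])\le A$ and $K(\nu)>kA$.
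\end{lemma}

\begin{proof}
\step{1}{The curve}
By the definition of $\kappa(X)$, there are $A\in(0,\infty)$ and $\sigma_n\to\sigma$ in some $\Cpl(\m_0,\m_1)$ with $\int\ell\dd\sigma_n\le A$ for all $n$ and $\int\ell\dd\sigma>kA$. Fix $o\in X$. Since $\ell$ is finite, for large $R$ there is a Borel set $B\subset\{\ell(o,\cdot)\le R\}$ with $\int_{B\times B}\ell\dd\sigma>kA$. Note that $\ell\le2R$ on $B\times B$.

Take a Borel map $\Phi\colon(0,1)\to X\times X$ with law $\sigma$. Put $(x_r,y_r)\coloneqq\Phi(r)$ if $\Phi(r)\in B\times B$, and $(x_r,y_r)\coloneqq(o,o)$ otherwise. The resulting sweeping curve has $K(\nu)>kA$.

Fix $0=r_0<\dots<r_N=1$. Let $\sigma^i$ be the restriction to $B\times B$ of $\Phi_\#(\Leb|_{(r_{i-1},r_i)})$. Then $\sigma^i=h_i\sigma$ with $h_i\ge0$ and $\sum_ih_i=\one_{B\times B}$. We denote the two marginals of a measure on $X\times X$ by the subscripts $0$ and $1$. By subadditivity, $W_\ell(\nu_{r_{i-1}},\nu_{r_i})\le W_\ell(\sigma^i_0,\sigma^i_1)$. So it suffices to prove
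\begin{equation}\label{eq:goal}
\sum_iW_\ell(\sigma^i_0,\sigma^i_1)\le A .
\end{equation}

\step{2}{Approximate couplings}
Fix $\delta>0$. Choose continuous $\chi_i\ge0$ on $X\times X$ with $\sum_i\chi_i\le1$ and $\sum_i\int|\chi_i-h_i|\dd\sigma\le\delta$. For all bounded Borel $u,v\colon X\to\R$,
\[
\int u(x)v(y)\chi_i(x,y)\dd\sigma_n\longrightarrow\int u(x)v(y)\chi_i(x,y)\dd\sigma .
\]
Indeed, replace $u$ and $v$ by continuous functions with the same bounds that are close to them in $L^1(\m_0)$ and $L^1(\m_1)$. The error is uniform in $n$, because the marginals are fixed.

Hence the densities of the marginals of $\chi_i\one_{B\times B}\sigma_n$ converge weakly, in $L^1(\m_0)$ and $L^1(\m_1)$, to those of $\chi_i\one_{B\times B}\sigma$. Apply Mazur's lemma to these $2N$ sequences simultaneously. We obtain a convex combination $\bar\sigma$ of the $\sigma_n$ such that the measures $\alpha^i\coloneqq\chi_i\one_{B\times B}\bar\sigma$ satisfy
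\begin{equation}\label{eq:mazur}
\sum_i\int\ell\dd\alpha^i\le A,\qquad\sum_i\eps_i\le3\delta,\qquad\text{where }\eps_i\coloneqq\|\alpha^i_0-\sigma^i_0\|+\|\alpha^i_1-\sigma^i_1\| .
\end{equation}

\step{3}{Correction of the marginals}
Fix $i$, and for $j=0,1$ let $u_j\in[0,1]$ be the density of $\alpha^i_j\wedge\sigma^i_j$ with respect to $\alpha^i_j$. The marginals of $u_0(x)u_1(y)\alpha^i$ are at most $\sigma^i_0$ and $\sigma^i_1$. Since $1-u_0u_1\le(1-u_0)+(1-u_1)$, its mass is at least $\|\alpha^i\|-\eps_i\ge\|\sigma^i\|-2\eps_i$. The remaining parts of $\sigma^i_0$ and $\sigma^i_1$ live on $B$, so any coupling of them costs at most $4R\eps_i$. Thus
\[
W_\ell(\sigma^i_0,\sigma^i_1)\le\int\ell\dd\alpha^i+4R\eps_i .
\]
Summing over $i$, using \eqref{eq:mazur} and letting $\delta\downarrow0$ proves \eqref{eq:goal}.
\end{proof}

\subsection{Necessary conditions}
We first show that if any distance characterizes the solutions, then $W_\ell$ does.

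\begin{proposition}\label{prop:nodist}
Let $\cW$ be an extended distance on $\Prob(X)$ such that a Borel family satisfies \cdC{} if and only if it is $\cW$-BV. Then \cdAl{} implies \cdC.
\end{proposition}

\begin{proof}
For every sequence $(\m_j)_{j\ge1}\subset\Prob(X)$,
\begin{equation}\label{eq:summable}
\sum_jW_\ell(\m_j,\m_{j+1})<\infty\quad\Longrightarrow\quad\sum_j\cW(\m_j,\m_{j+1})<\infty .
\end{equation}
To see this, take $0=t_1<t_2<\cdots$ with $t_j\to T$, and consider the curve equal to $\m_j$ on $[t_j,t_{j+1})$. Gluing almost optimal couplings shows that it satisfies \cdBl. By Theorem~\ref{thm:main} it satisfies \cdC, so it is $\cW$-BV. Every set of full measure meets each $[t_j,t_{j+1})$, and \eqref{eq:summable} follows.

Let $(\mu_t)$ satisfy \cdAl{} with good set $I'$. It suffices to show that $\Var_\cW(\mu;I')<\infty$. Suppose not. By \eqref{eq:summable}, $\cW(\mu_s,\mu_t)<\infty$ for all $s,t\in I'$. Compactness of $[0,T]$ then gives a point $t_*$ such that the $\cW$-variation is infinite on $I'\cap(t_*-\delta,t_*)$ for all $\delta>0$, or on $I'\cap(t_*,t_*+\delta)$ for all $\delta>0$. On that side, choose finite sets with $\cW$-variation at least $1$, each closer to $t_*$ than the previous one. Their union is a monotone sequence $(s_j)$ with $\sum_j\cW(\mu_{s_j},\mu_{s_{j+1}})=\infty$. But $\sum_jW_\ell(\mu_{s_j},\mu_{s_{j+1}})\le|\D\mu|_\ell(I)$, which contradicts \eqref{eq:summable}.
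\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intrinsic}\,\ref{it:i3}]
Part \ref{it:i1} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) holds with $\cW=W_\ell$. Proposition~\ref{prop:nodist} and part \ref{it:i1} give (iii)$\Rightarrow$(ii). If $\kappa(X)=\infty$, Lemma~\ref{lem:gap} with $k=4^n$ and Lemma~\ref{lem:glue} with $\rho=\ell$ show that (ii) fails.

Finally, let $1\le k<\kappa(X)<\infty$, take $\nu$ from Lemma~\ref{lem:gap}, and put $\mu_t\coloneqq\nu_{t/T}$. By Lemma~\ref{lem:sweep}, $\DE(I)\ge K(\nu)>k|\D\mu|_\ell(I)$. No constant below $1$ is possible, by the lower bound in \eqref{eq:twosided}. So $\kappa(X)$ is optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W1}]
If $X$ is quasiconvex, then $d\le\ell\le\qc(X)d$. So \cdA{} is equivalent to \cdAl, and $(X,\ell)$ is separable. Theorem~\ref{thm:intrinsic} gives the equivalence with \cdC{} and the estimates in \ref{it:w1}.

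For $x\ne y$, the curve $\nu_r\coloneqq(1-r)\delta_x+r\delta_y$ is a sweeping curve with $W_1$-variation $d(x,y)$ and cost $\ell(x,y)$. By Lemma~\ref{lem:sweep}, the constant $\qc(X)$ cannot be lowered. If $\qc(X)=\infty$, Lemma~\ref{lem:glue} with $\rho=d$ gives a family satisfying \cdA{} but not \cdC. This proves \ref{it:w1}, and \ref{it:w2} follows from the optimality of the constant.

The ``if'' part of \ref{it:w3} is contained in Theorem~\ref{thm:intrinsic}\,\ref{it:i2}. For the converse, let $\mu_t\coloneqq\delta_x$ for $t<T/2$ and $\mu_t\coloneqq\delta_y$ otherwise. By \eqref{eq:ALS} there is a solution of mass $d(x,y)$. Take $\eta$ from Theorem~\ref{thm:sup}. For $\eta$-a.e.\ $\theta=(\tau,c)$, the skeleton takes both values $x$ and $y$. Hence $c|_{\tau^{-1}(I)}$ contains a curve from $x$ to $y$, and its length is at least $d(x,y)$. The $\eta$-average of this length is $\lambda_\eta(I\times X)\le d(x,y)$. So $x$ and $y$ are joined by a curve of length $d(x,y)$.
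\end{proof}

\appendix
\section{Intrinsic and weighted distances}

\begin{proof}[Proof of Lemma~\ref{lem:ell}]
\underline{Proof of \ref{it:l1}.} Length is lower semicontinuous on $C([0,1];X)$. So $\{\ell<a\}$ is the image of a Borel set under the endpoint map, and hence analytic. If $\sum_n\ell(x_n,x_{n+1})<\infty$, then $x_n$ converges in $d$ to some $x$. Concatenating almost shortest curves from $x_n$ onwards shows that $\ell(x_n,x)\to0$. Every $\ell$-Cauchy sequence has such a subsequence.

\smallskip\noindent
\underline{Proof of \ref{it:l2} and \ref{it:l3}.} In case \ref{it:l3} put $g\equiv1$. In both cases $g$ is lower semicontinuous. Let $x_n\to x$ and $y_n\to y$. Let $c^n$ be curves of constant speed $L_n$ from $x_n$ to $y_n$ with $L_n\int_0^1g(c^n_r)\dd r\le L<\infty$. In particular $L_n\le L$. We claim that the union of their images is relatively compact.

In case \ref{it:l2}, the part of $c^n$ outside $\{g\le R\}$ has length at most $L/R$. So every point of every $c^n$ lies within $L/R$ of the compact set $\{g\le R\}\cup\{x,x_1,x_2,\dots\}$. As $R$ is arbitrary, the union is totally bounded; compare \cite[Proposition~2.1]{PS}.

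In case \ref{it:l3}, let $A_s\coloneqq\bigcup_nc^n([0,s])$, and let $s_*$ be the supremum of those $s$ for which $A_s$ is relatively compact. Such $s$ exist, since $s=0$ is one. The set $A_{s'}$ lies within $L(s'-s)$ of $A_s$ for $s<s'$. Hence $A_{s_*}$ is totally bounded. By local compactness its closure has a compact neighbourhood, which forces $s_*=1$.

By the Arzel\`a--Ascoli theorem, along a subsequence $c^n\to c$ uniformly and $L_n\to L_\infty$. Then $|\dot c|\le L_\infty$. If $L_\infty=0$, the curve $c$ is constant. Otherwise Fatou's lemma gives
\[
\int_0^1g(c_r)|\dot c_r|\dd r\le\liminf_nL_n\int_0^1g(c^n_r)\dd r\le L .
\]
This proves lower semicontinuity. Taking $x_n=x$, $y_n=y$ and a minimizing sequence of curves gives a shortest curve.

\smallskip\noindent
\underline{Proof of \ref{it:l4}.} Choose compact sets $K_1\subset K_2\subset\cdots$ with $\lambda(I\times(X\setminus K_n))\le2^{-n}\eps$, and put $g\coloneqq1+\sum_n\one_{X\setminus K_n}$. This function is lower semicontinuous, $\{g\le n\}\subset K_n$, and $\int(g-1)\dd\lambda\le\eps$.
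\end{proof}

\end{document}
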